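\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sz}{\mathfrak s}

\begin{document}
\title[The bilinear Hilbert transform along rough curves]{On the bilinear Hilbert transform along rough non-flat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain $L^p\times L^q\to L^r$ bounds, for all $1<p,q<\infty$, for the bilinear Hilbert transform along curves of polynomial growth whose slope, at each scale, is slightly regular and does not concentrate near any value. In particular $|\g(\pm t)|\approx|t\g'(t)|\approx|t^2\g''(t)|$ suffices, although this allows the usual single-scale decay estimate to fail. Two convex counterexamples show that neither non-flatness nor polynomial growth can be dropped.
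\end{abstract}
\maketitle

\section{\bf Introduction}

We study the curves $\Gamma=(t,-\g(t))$ for which the operators
\begin{align*}
H_\Gamma(f,g)(x)&:=\mathrm{p.v.}\int_\R f(x-t)\,g(x+\g(t))\,\frac{dt}{t},\\
M_\Gamma(f,g)(x)&:=\sup_{h>0}\frac1{2h}\int_{-h}^h|f(x-t)\,g(x+\g(t))|\,dt
\end{align*}
map $L^p(\R)\times L^q(\R)$ to $L^r(\R)$, where always $\frac1r=\frac1p+\frac1q$. We show that a weak form of non-flatness, imposed on the first derivative alone, is enough.

For lines, $H_\Gamma$ was bounded by Lacey and Thiele \cite{LT}. The curved theory began with X.~Li's $L^2\times L^2\to L^1$ bound for monomials \cite{Li}. Lie \cite{L1} extended it to a class $\mathcal{NF}^C$ of $C^4$ curves, defined by asymptotic conditions on $\g$ and $(\g')^{-1}$ and a non-degeneracy condition on the dual phase. The Banach range for this class is treated in \cite{L2,GL1}. Li and Xiao \cite{LX} treated polynomials without linear term, and Guo and Xiao \cite{GX} a class of $C^5$ curves. J.~Li and Yu \cite{LY} reached all $r>\frac12$ for odd or even convex $C^3$ curves with $(\g'/\g'')'\approx1$. The hybrid curves $at+bt^\beta$ of \cite{GL2,L3} are asymptotically flat at one end and lie outside our scope.

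These results on non-flat curves rest on a single-scale estimate: the part of the operator whose phase has size $2^m$ has norm $O(2^{-cm})$. In \cite[Section 7]{L1} Lie asked whether the condition on the dual phase can be removed, and whether the asymptotic conditions can be replaced by something like
\begin{equation}\label{curv}
|t\g''(t)|\approx|\g'(t)|.
\end{equation}
We answer both questions affirmatively. The difficulty is that the single-scale estimate is then false. If $\g(t)=\log(1+ce^{-t})$ on an interval, then $e^{x+\g(t)}-ce^{x-t}=e^x$. Hence for $f(x)=e^{-i\mu ce^x}$ and $g(x)=e^{i\mu e^x}$ the integrand does not oscillate in $t$, however large $\mu$ is. This obstruction is known from \cite{CZ,HL}, where such curves are excluded. A curve obeying \eqref{curv} may contain a rescaled arc of this kind at every scale.

We therefore allow each scale to resonate, and show that one function cannot resonate with many scales. A single piece of the operator is large only if each of its three arguments correlates with a \emph{chirp}, a function whose local frequency is spread out. Chirps of different scales behave like independent random variables. The resulting Bessel inequality replaces the decay in $m$.

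Several ingredients are borrowed. Local linearization followed by a split into large and small Fourier coefficients comes from \cite{Li,L1,Ch}. Decomposition by the Hahn--Banach theorem follows \cite{Go,KMT}. Our moment estimate is an approximate form of the type IV superorthogonality of \cite{GPRY}. The final summation is modelled on \cite{LT}. Chirps are also used to overcome a lack of decay in $m$ in \cite{L3}, for the curves $at+bt^2$.

\medskip
\noindent\textbf{Notations.} Implicit constants, and the constants $c,C>0$, depend only on the exponents and on the constants $K,\alpha$ below. $M$ is the Hardy--Littlewood operator and $M_sf=(M|f|^s)^{1/s}$. We put $\psi_N(x)=N\psi(Nx)$, and $\|F\|_{p,2}=\|(\sum_k|F_k|^2)^{1/2}\|_p$ for a sequence $F$. The operator $S_k$ has a standard smooth symbol, equal to $1$ for $|\xi|\le2^k$ and to $0$ for $|\xi|\ge2^{k+1}$, and $\Pi_k=S_k-S_{k-1}$.

\section{\bf Main Result}

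Let $D=\{t_0<|t|<t_1\}$ with $0\le t_0<t_1\le\infty$, and let $\g$ be real and locally Lipschitz on $D$. When $\tau,2\tau\in D$, put
\[
q_\tau(t):=\tau\g'(\tau t)/\g(\tau),\qquad 1\le t\le2 .
\]
We write $\g\in\mathcal A(D)$ if the following hold for some $K\ge1$ and $0<\alpha\le1$, for all such $\tau$, all $0<h<1$ and all $v\in\R$.
\begin{itemize}
\item \textit{growth.} On each component of $D$ the functions $\g$, $\g'$ and $1+\g'$ have constant sign, and almost everywhere
\begin{equation}\label{G}
\frac1K\le\Big|\frac{t\g'(t)}{\g(t)}\Big|,\ \Big|\frac{\g(-t)}{\g(t)}\Big|\le K,\qquad|1+\g'(t)|\ge\frac1K.
\end{equation}
\item \textit{regularity.}
\begin{equation}\label{Rg}
\int_1^{2-h}|q_\tau(t+h)-q_\tau(t)|\,dt\le Kh^\alpha.
\end{equation}
\item \textit{non-flatness.}
\begin{equation}\label{NF}
|\{t\in[1,2]:|q_\tau(t)-v|\le h\}|\le Kh^\alpha.
\end{equation}
\end{itemize}
We call $\g$ \emph{admissible near the origin} if, up to an additive constant, it lies in $\mathcal A(D)$ for some $D$ with $t_0=0$. Admissibility near infinity is defined likewise. With $D_j=\{2^{-j}\le|t|\le2^{1-j}\}$, let
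\[
T_j(f,g)(x):=\int_{D_j}f(x-t)\,g(x+\g(t))\,\frac{dt}t,
\]
and let $T_j^+$ be the same operator with $dt/|t|$.

\begin{mainthm}
Let $1<p,q<\infty$.

\textup{(a)} If $\g\in\mathcal A(D)$ and $\mathcal J$ is a finite interval of integers with $D_j\subset D$ for $j\in\mathcal J$, then
\[
\Big\|\sum_{j\in\mathcal J}T_j(f,g)\Big\|_r+\Big\|\sup_{j\in\mathcal J}|T_j^+(f,g)|\Big\|_r\le C(K,\alpha,p,q)\,\|f\|_p\|g\|_q.
\]

\textup{(b)} If $\g\in\mathcal A(\R\setminus\{0\})$, then $H_\Gamma$ and $M_\Gamma$ are bounded from $L^p\times L^q$ to $L^r$. If $\g$ is measurable and admissible near the origin and near infinity, they are bounded provided $r\ge1$.
\end{mainthm}

\begin{cor}
Suppose that $\g$ and $\g'$ are monotone on each side of the origin, and that almost everywhere
\begin{equation}\label{cvx}
0<|\g(-t)|\approx|\g(t)|\approx|t\g'(t)|\lesssim|t^2\g''(t)|.
\end{equation}
Then $H_\Gamma$ and $M_\Gamma$ are bounded for all $1<p,q<\infty$. If $\g$ is measurable and these hypotheses hold only near the origin and near infinity, the same is true when $r\ge1$.
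\end{cor}

\noindent\textbf{Observations.}

1) The Corollary covers the curves of \cite{LY} and, up to a constant, those of $\mathcal{NF}^C$. In the latter class the rescaled curves converge to a profile $Q$ with $Q''\ne0$ and $Q(2t)=cQ(t)$. By monotonicity neither $Q'$ nor $Q$ can vanish, and \eqref{cvx} follows near both ends.

2) The class $\mathcal A(\R\setminus\{0\})$ is much larger. It contains $C^1$ curves with $\g''=0$ almost everywhere: take $\g$ odd and $\g'(2t)=2\g'(t)>0$, with $\g'$ singular and increasing on $[1,2]$ and with H\"older inverse. It also contains $t(3+\sin\log|t|)$, which has infinitely many inflection points and lies between two lines.

3) The range of exponents is optimal for the class. By dilation, the curves $\ep t^3$, $\ep>0$, all give the same norm. Letting $\ep\to0$ and $\ep\to\infty$ gives multiples of $g\,Hf$ and $f\,Hg$, with $H$ the Hilbert transform. This forces $1<p,q<\infty$. The restriction $r\ge1$ in (b) comes from the intermediate values of $t$ alone, and is necessary by \cite{LX}.

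\medskip
One would like to keep only convexity and the doubling of $\g'$, as in the linear theory \cite{NVWW}, or at least only the lower bound in \eqref{curv}. Both statements are false.

\begin{thm}\label{counter}
For each of the following even convex curves, $H_\Gamma$ is unbounded for all $1<p,q<\infty$:

\textup{(a)} the polygon which is affine on each $[2^j,2^{j+1}]$, with $\g(2^j)=4^j$;

\textup{(b)} a certain $\g\in C^\infty(\R\setminus\{0\})$ with $\g(0)=0$ and $t\g''(t)\ge\g'(t)>0$ for $t>0$.
\end{thm}

In \eqref{cvx}, the first curve violates only the last inequality, and the second only $|t\g'|\lesssim|\g|$.

\section{\bf The analysis of the multiplier}

Besides the Littlewood--Paley and Fefferman--Stein inequalities, we use two standard facts.

(F1) If finitely many Schwartz functions $Y_k$ have spectra in annuli $|\xi|\approx2^k$, then for $0<r<\infty$
\[
\Big\|\sum Y_k\Big\|_r\lesssim\|(Y_k)\|_{r,2}\lesssim\|(\psi_{2^k}*Y_k)\|_{r,2},
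\]
where $\psi$ is any Schwartz function such that $\hat\psi(2^{-k}\cdot)$ does not vanish on the $k$-th closed annulus \cite{Tr}.

(F2) If an operator, sublinear in each argument, is of weak type with norms $B_i$ at three non-collinear points $(1/p_i,1/q_i)$, then it is of strong type inside the triangle. Its norm is $\lesssim\prod B_i^{\theta_i}$, where the $\theta_i$ are the barycentric coordinates \cite[Section 7.2]{Gr}.

Call $u$ \emph{regular} if it is bounded, supported in $[-C,C]$, and satisfies $\|u(\cdot+h)-u\|_1\lesssim|h|^\alpha$. By subadditivity in $h$, the last condition is equivalent to
\[
\iint_{|t-t'|<h}|u(t)-u(t')|\,dt\,dt'\lesssim h^{1+\alpha}.
\]
Hence regularity is preserved by products, by composition with Lipschitz functions, and by bi-Lipschitz changes of variable.

We begin the proof of part (a). By approximation we may assume $\hat f,\hat g\in C_0^\infty(\R\setminus\{0\})$. From now on $j\in\mathcal J$, and $T_j$ stands for either $T_j$ or $T_j^+$. Define integers $b_j$ by $2^{-b_j}\le|\g(2^{-j})|<2^{1-b_j}$. By \eqref{G}, the sequence $b_j$ is monotone and takes each value $O(1)$ times. On $D_j$ we have
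\[
|\g|\approx2^{-b_j},\qquad|\g'|\approx2^{j-b_j},\qquad|1+\g'|\approx1+|\g'|.
\]
Moreover $T_j(f,1)=\nu_j*f$ and $T_j(1,g)=\tilde\nu_j*g$, where $\nu_j,\tilde\nu_j$ are $L^1$-normalized dilates of regular functions, at scales $2^{-j}$ and $2^{-b_j}$. Define $\tilde T_j$ by
\begin{equation}\label{split}
T_j(f,g)=\tilde T_j(f,g)+(\nu_j*f)\,S_{b_j}g+S_jf\,(\tilde\nu_j*g)-T_j(1,1)\,S_jf\,S_{b_j}g.
\end{equation}

\subsection{The paraproducts}
The last three terms of \eqref{split} are $O(Mf\,Mg)$, which suffices for the maximal operator. For the odd kernel $T_j(1,1)=0$, and we use the following lemma.

\begin{lem}\label{para}
Let $a_j,b_j$ be monotone sequences of integers, the first taking each value $O(1)$ times. If $F_j$ has spectrum in $2^{a_j-1}\le|\xi|\le2^{a_j+1}$, then $\|\sum_jF_j\,S_{b_j}g\|_r\lesssim\|F\|_{p,2}\|g\|_q$.
\end{lem}

\begin{proof}
Splitting into residue classes, assume that the $a_j$ are $5$-separated. The sum equals
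\[
\sum_jF_j\,S_{\min(b_j,a_j-4)}g+\sum_{|k-a_j|\le3,\ k\le b_j}F_j\,\Pi_kg+\sum_k\Pi_kg\sum_{j:\,a_j+4\le k\le b_j}F_j.
\]
Use (F1) and $|S_kg|\lesssim Mg$ for the first term, and Cauchy--Schwarz for the second. In the third, $j$ runs over an interval. So the inner sum is a difference of two operators $S_l$ applied to $\sum F_j$, and is $O(M(\sum F_j))$. The $k$-th summand has spectrum in $|\xi|\approx2^k$, and (F1) applies again.
\end{proof}

For $F_j=\nu_j*\Pi_{j+m}f$ we have $\|F\|_{p,2}\lesssim2^{-c|m|}\|f\|_p$. To see this, interpolate between $|F_j|\lesssim M\Pi_{j+m}f$ and Plancherel's theorem, using $|\hat\nu_j(2^j\xi)|\lesssim\min(|\xi|,|\xi|^{-\alpha})$. Summing Lemma \ref{para} in $m$ bounds $\sum_j(\nu_j*f)S_{b_j}g$. The other paraproduct is symmetric.

\subsection{The non-stationary terms}
Split the symbol of $\Pi_0$ into $O(1)$ smooth pieces supported in intervals of small length $c_0$, and split each $\Pi_k$ by dilation. Fix one piece for $f$ and one for $g$, and denote the resulting projections by $f_k$ and $g_k$. We must estimate the sum of the terms $\tilde T_j(f_{j+m},g_{b_j+m'})$.

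\begin{lem}\label{abs}
Uniformly in $m,m'$, we have $\big\|\sum_j|\tilde T_j(f_{j+m},g_{b_j+m'})|\big\|_r\lesssim\|f\|_p\|g\|_q$.
\end{lem}

\begin{proof}
Put $F_j=f_{j+m}$, $G_j=g_{b_j+m'}$ and $\Xi=\sum_jMF_j\,MG_j$. Then $\|\Xi\|_r\lesssim\|f\|_p\|g\|_q$, so we may replace $\tilde T_j$ by $T_j$. If $p,q>2$, use
\[
\sum_j|T_j(F_j,G_j)|\le\Big(\sum_jT_j^+(|F_j|^2,1)\Big)^{1/2}\Big(\sum_jT_j^+(1,|G_j|^2)\Big)^{1/2},
\]
and estimate the two sums in $L^{p/2}$ and $L^{q/2}$ by duality and the maximal theorem.

Now let $r<1$, and let $I$ be dyadic of length $2^{-\min(j,b_j)}$. On each half of $D_j$ the map $(x,t)\mapsto(x-t,x+\g(t))$ is injective, with Jacobian $\approx2^j|I|$. Therefore
\[
\int_I|T_j(F_j,G_j)|\lesssim|I|\,\inf_IMF_j\,\inf_IMG_j.
\]
Sum this over the pairs $(j,I)$ for which $I$ meets $E=\{\Xi\le\tau\}$. Among such intervals containing a given point, the smallest contains a point of $E$ that is common to all. Thus
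\[
\int_E\sum_j|T_j(F_j,G_j)|\lesssim\int\min(\Xi,\tau)\le\tau^{1-r}\|\Xi\|_r^r.
\]
This gives the weak type bound, and (F2) gives the remaining exponents.
\end{proof}

Put $n=\max(m,m')$. Call $(j,m,m')$ \emph{stationary} if $n\ge C_0$ and
\[
|\xi-\eta\g'(t)|\le c_02^{j+n}
\]
for some $\xi,\eta$ in the supports of the two symbols and for $t$ in a subset of $D_j$ of positive measure. For $c_0$ small this forces $|m-m'|\lesssim1$, and also $|\xi+\eta|\approx|\eta|(1+|\g'(t)|)$. Hence, for a stationary triple,
\begin{equation}\label{spec}
T_j(f_{j+m},g_{b_j+m'})\text{ has spectrum in }|\zeta|\approx2^{\max(j,b_j)+m}.
\end{equation}
For $C_0$ large we also have $m,m'\ge2$, so $\tilde T_j=T_j$ on such a pair.

\begin{lem}\label{nonst}
If $(j,m,m')$ is not stationary, $F=f_{j+m}$ and $G=g_{b_j+m'}$, then
$\|\tilde T_j(F,G)\|_1\lesssim2^{-\alpha\max(|m|,|m'|)}\|F\|_2\|G\|_2$.
\end{lem}

\begin{proof}
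If $m<0$, then $S_jF=F$ and
\[
\tilde T_j(F,G)=[T_j(F,G)-F\,T_j(1,G)]-[T_j(F,1)-F\,T_j(1,1)]\,S_{b_j}G.
\]
We gain $2^m$ from $\|F(\cdot-t)-F\|_2\lesssim2^m\|F\|_2$. Likewise we gain $2^{m'}$ if $m'<0$.

It remains to gain $2^{-\alpha n}$ when $n\ge C_0$. The last three terms of \eqref{split} either vanish or are acceptable by the decay of $\hat\nu_j$ and $\hat{\tilde\nu}_j$. Each half of $T_j(F,G)$ has the form
\[
\int F(x-2^{-j}t)\,G(x+2^{-b_j}Q(t))\,\rho(t)\,dt.
\]
Here $Q(t)=2^{b_j}\g(2^{-j}t)$ is continued by constants outside the support of $\rho$, and $\rho$, $Q'$ are regular. Take a Schwartz function $\varphi$ with $\int\varphi=1$ and $\hat\varphi$ supported in $[-c_0,c_0]$. Substitute $t\to t+2^{-n}z$ and average against $\varphi(z)\,dz$. Then replace $\rho(t+2^{-n}z)$ by $\rho(t)$, and $Q(t+2^{-n}z)$ by $Q(t)+2^{-n}zQ'(t)$. The error has norm $\lesssim2^{-\alpha n}+2^{m'}2^{-(1+\alpha)n}$. For each $t$, the multiplier of the new operator contains the factor
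$\hat\varphi(2^{-j-n}(\xi-\eta\g'(2^{-j}t)))$, which vanishes.
\end{proof}

For fixed $m,m'$, sum Lemma \ref{nonst} in $j$ by Cauchy--Schwarz and interpolate with Lemma \ref{abs}. The resulting bound $2^{-c\max(|m|,|m'|)}$ is summable. So the non-stationary terms are controlled, even with absolute values.

It remains to bound the sum of the stationary terms. We do so with arbitrary signs $\varepsilon_j$. By Khintchine's inequality this controls the square function in $j$, and hence also the supremum.

\section{\bf The key result and its discretization}

Split the stationary terms into $O(1)$ families according to the value of $m'-m$, the sign of $t$, and whether $b_j\ge j$. Fix one family, and put
\[
a_j=\min(j,b_j),\qquad a_j'=\max(j,b_j),\qquad\ep=\ep_j=2^{a_j-a_j'}\le1.
\]
If $b_j\ge j$, take $-2^jt$ as the variable of integration. Otherwise take $2^{b_j}\g(t)$, and exchange $f$ and $g$. The operator becomes
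\[
B_j(u,v)(x)=\int_{\mathcal O}u(x+2^{-a_j}t)\,v(x+2^{-a_j'}Q(t))\,\rho(t)\,dt,
\]
where $\mathcal O\subset[-C,C]$ is an interval of length $\approx1$, and $\mathcal O,Q,\rho$ depend on $j$. Since $\ep Q'$ equals $-\g'$ or $-1/\g'$, our hypotheses give the following:
\begin{itemize}
\item $|Q|\lesssim1$, while $Q'$ and $1-\ep Q'$ have constant sign and modulus $\approx1$;
\item $\rho1_{\mathcal O}$ and $Q'1_{\mathcal O}$ are regular;
\item $|\{t\in\mathcal O:|Q'(t)-v|\le h\}|\lesssim h^\alpha$ for all $v,h$.
\end{itemize}

Fix a real even $\psi\in C_0^\infty(-1,1)$ with $\int\psi=0$ and $\hat\psi\ne0$ on a large annulus. The sum of our family can be written as $\sum_kY_k$, where
\[
Y_k=\sum_{(j,m):\,a_j'+m=k}\varepsilon_j\,B_j\big(\psi_{2^{a_j+m}}*F_{a_j+m},\ \psi_{2^k}*G_k\big).
\]
Here $(j,m)$ runs over a finite set with $m\ge0$, and $F,G$ are Littlewood--Paley sequences of the two inputs. By \eqref{spec} and (F1), it suffices to estimate
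\[
\mathcal V(F,G):=\Big(\sum_k|\psi_{2^k}*Y_k|^2\Big)^{1/2}.
\]

\begin{thm}\label{key}
Let $d\ge4$ be even, $1<s<d'$ and $s'<\sigma<\infty$. Suppose that $p,q<\infty$ and either
\[
\textup{(I)}\ \ p,q>d',\ \ \tfrac1r>1-\tfrac1\sigma,\qquad\text{or}\qquad
\textup{(II)}\ \ p>d',\ \ q>\sigma,\ \ \tfrac1r>\tfrac1d.
\]
Then $\|\mathcal V(F,G)\|_{L^{r,\infty}}\lesssim\|F\|_{p,2}\|G\|_{q,2}$ for arbitrary sequences $F,G$.
\end{thm}

As $d\to\infty$, the regions (I) cover all $p,q>1$ with $r\le1$, and the regions (II) contain points $(1/p,1/q)$ arbitrarily close to the origin. Their convex hull is the open unit square. So Theorem \ref{key} and (F2), applied to $(f,g)\mapsto\mathcal V(F,G)$, prove part (a) of the Main Theorem.

In proving Theorem \ref{key} we may take $F$ and $G$ real. A \emph{piece} is a triple $P=(j,m,I)$, where $I=I_P$ is dyadic of length $2^{-a_j}$. Put
\[
\lambda_P=2^m,\qquad N_1=2^{a_j+m},\qquad N_2=N_3=2^{a_j'+m}.
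\]
For a sequence $W$ placed in slot $i\in\{1,2,3\}$, write $W_P=W_k$, where $2^k=N_i$. The sequences $a_j$ and $a_j'$ take each value $O(1)$ times. Hence
\begin{equation}\label{count}
\text{for a given }N_i,\text{ each }|I|\text{ and each }m\text{ occurs for }O(1)\text{ pairs }(j,m).
\end{equation}

Let $I^*=C_1I$ with $C_1$ large, and put $\av W_u=\av W_{u,I}=(|I|^{-1}\int_{I^*}|W|^u)^{1/u}$. Choose smooth cutoffs $0\le\chi_{I,i}\le1$ with derivatives $O(1/|I|)$, as follows. The $\chi_{I,3}$ are supported in $3I$ and form a partition of unity for each length. The function $\chi_{I,1}=\chi_{I,2}$ is supported in $I^*$ and equals $1$ on $\frac12I^*$. Define
\[
\Lambda_P(W_1,W_2,W_3)=\frac1{|I|}\int B_j(\tilde W_1,\tilde W_2)\,\tilde W_3,\qquad\tilde W_i=\psi_{N_i}*(\chi_{I,i}W_i).
\]
For any sequence $H$ we then have
\begin{equation}\label{disc}
\sum_k\int(\psi_{2^k}*Y_k)\,H_k=\sum_P\varepsilon_j\,|I_P|\,\Lambda_P(F_P,G_P,H_P).
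\end{equation}
Fixing the argument of $\tilde W_1$ and applying H\"older's inequality in $t$ gives
\begin{equation}\label{triv}
|\Lambda_P(W_1,W_2,W_3)|\lesssim\av{W_1}_1\av{W_2}_u\av{W_3}_{u'},\qquad1\le u\le\infty.
\end{equation}

Let $(s_1,s_2,s_3)$ be $(s,s,\sigma)$ in case (I) and $(s,\sigma,s)$ in case (II). Let $[W]_{P,i}$ be the supremum of $|\Lambda_P|$ when $W$ occupies slot $i$ and the other two functions are bounded by $1$. By \eqref{triv}, $[W]_{P,i}\lesssim\av W_1$. Moreover, if $\av{W_i}_{s_i}\lesssim1$, then
\begin{equation}\label{trunc}
|\Lambda_P(W_1,W_2,W_3)|\lesssim[W_i]_{P,i}^{\,c}\prod_{l\ne i}\av{W_l}_{s_l}.
\end{equation}
Indeed, normalize the other two functions and cut them at height $X$. The bounded parts give $X^2[W_i]_{P,i}$. Since $s_1>1$ and $1/s_2+1/s_3<1$, the tails give $O(X^{-c})$ by \eqref{triv}. Now optimize in $X$.

\section{\bf Chirps}

Let $R\ge R_0$, with $R_0$ a large constant, and put
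\[
A=R^{15d/\alpha},\qquad\delta=A^{-2/\alpha},\qquad\lambda_R=A^2/\delta.
\]
A \emph{chirp} for $(I,N)$ is a $C^1$ function $\phi$, supported in $I^*$ and with $|\phi|\le1$, that has the following structure. There are finitely many disjoint open intervals $J$, of length at least $\delta|I|$, and real numbers $\omega_J$, such that $\phi=0$ outside $\bigcup J$ and
\begin{gather}
|\phi'-i\omega_J\phi|\le N/A\quad\text{on }J,\label{ch1}\\
\sum_{J:\,|\omega_J-v|\le NA^{-1/2}}|J|\le A^{-\alpha/5}|I|\quad\text{for every }v\in\R.\label{ch2}
\end{gather}
This class is invariant under conjugation and under multiplication by unimodular constants. Put
\[
\|W\|_{I,N}:=\sup_{\phi\text{ a chirp}}\frac1{|I|}\Big|\int W\phi\Big|.
\]

\subsection{A single piece}

\begin{prop}\label{inv}
If $\lambda_P\ge\lambda_R$, then for $i=1,2,3$
\[
[W]_{P,i}\lesssim R^{-1/s'}\av W_s+R^{1/2}\|W\|_{I_P,N_i}.
\]
\end{prop}

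\begin{proof}
\textit{Step 1: coordinates.} Rescale so that $I=[0,1]$, and write $\lambda=\lambda_P$. Then $N_1=\lambda$ and $N_2=N_3=\lambda/\ep$. The three functions are evaluated at
\[
x_1=x+t,\qquad x_2=x+\ep Q(t),\qquad x_3=x.
\]
For $i=1,2,3$ choose $(i',i'')=(3,2),(1,3),(1,2)$ respectively. Write $N,N',N''$ for $N_i,N_{i'},N_{i''}$, so that $N''=\lambda/\ep$. Let $L=A/N$, $L'=A/N'$ and $L''=A/N''$.

Use the variables $y=x_{i'}$ and $\tau=x_i-x_{i'}$. The map $t\mapsto\tau$ is bi-Lipschitz, and with $W_0=\chi_{I,i}W$ the form becomes
\[
\iint U(y)\,V(y+\beta(\tau))\,(\psi_N*W_0)(y+\tau)\,\varrho(\tau)\,d\tau\,dy.
\]
Here $U,V$ are bounded with bounded support, $|V'|\lesssim N''$, and $\varrho$ is regular. Put
\[
\kappa_1=\frac N{N'}\,\frac{\beta'-1}{\beta'},\qquad\kappa_2=\frac N{N''\beta'}.
\]
In terms of $Q'$ these quantities are
\[
\begin{array}{c|ccc}
i&\beta'&\kappa_1&\kappa_2\\ \hline
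1&\ep Q'&(\ep Q'-1)/Q'&1/Q'\\
2&1/(1-\ep Q')&Q'&1-\ep Q'\\
3&1-\ep Q'&Q'/(\ep Q'-1)&1/(1-\ep Q')
\end{array}
\]
In each case $|\kappa_1|\approx|\kappa_2|\approx1$. Also $1/\kappa_1$ is a bi-Lipschitz function of $Q'$, and $\beta'$ is an $O(\ep)$-Lipschitz function of $Q'$.

\textit{Step 2: linearization.} Partition the $\tau$-interval into intervals $\Delta$ of length between $\delta$ and $2\delta$. Let $Q'_\Delta$ and $\varrho_\Delta$ be the averages over $\Delta$. By regularity,
\begin{equation}\label{step}
\sum_\Delta\int_\Delta\big(|Q'-Q'_\Delta|+|\varrho-\varrho_\Delta|\big)\,d\tau\lesssim\delta^\alpha=A^{-2}.
\end{equation}
From now on $\beta'_\Delta,\kappa_1,\kappa_2$ denote the entries of the table computed from $Q'_\Delta$. On $\Delta$, for $|z_1|,|z_2|\le1$, substitute
\[
y\to y+L'z_1,\qquad\tau\to\tau+h,\qquad h=(L''z_2-L'z_1)/\beta'_\Delta=O(A/\lambda).
\]
The argument $y+\tau$ becomes $y+\tau+L(\kappa_1z_1+\kappa_2z_2)$. We make three modifications.
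\begin{itemize}
\item We replace $\varrho$ by $\varrho_\Delta$.
\item We restrict $\tau$ to the set $\Delta^\circ$ of points of $\Delta$ at distance at least $CA/\lambda$ from its endpoints. This removes total length $O(A/(\lambda\delta))=O(1/A)$.
\item We replace the argument of $V$ by $y+\beta(\tau)+L''z_2$. By \eqref{step},
\[
N''\sum_\Delta\int_{\Delta^\circ}|\beta(\tau+h)-\beta(\tau)-\beta'_\Delta h|\,d\tau\lesssim\frac\lambda\ep\cdot\frac A\lambda\cdot\ep A^{-2}=\frac1A.
\]
\end{itemize}
Integrating first in $y$, we see that each modification costs $O(\|W_0\|_1/A)$.

Now average against $\varphi(z_1)\varphi(z_2)$, where $\varphi\in C_0^\infty(-1,1)$ and $\int\varphi=1$. We obtain
\begin{equation}\label{lin}
\int dy\sum_\Delta\varrho_\Delta\int_{\Delta^\circ}d\tau\int W_0(y+\tau+Lz)\,(\psi_A*u*v)(z)\,dz,
\end{equation}
where $y$ ranges over a bounded interval and
\begin{align*}
u(z)&=|\kappa_1|^{-1}\varphi(z/\kappa_1)\,U(y+L'z/\kappa_1),\\
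v(z)&=|\kappa_2|^{-1}\varphi(z/\kappa_2)\,V(y+\beta(\tau)+L''z/\kappa_2).
\end{align*}

\textit{Step 3: the small coefficients.} Expand $U(y+L'z)=\sum_nc_n(y)e^{inz}$ for $|z|<\pi$, so that $\sum|c_n|^2\lesssim1$. Then
\[
u=\sum_nc_nu_n,\qquad u_n(z)=|\kappa_1|^{-1}\varphi(z/\kappa_1)e^{inz/\kappa_1}.
\]
Put $\theta=R^{-1/2}$. Call $n$ \emph{selected} for $y$ if $|c_n(y)|\ge\theta$ and $\theta A\le|n|\le A/\theta$. Let $u^\flat$ be the sum of the other terms. The function $\hat\psi$ is Lipschitz and $|\hat\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. Hence
\[
|\hat\psi(\zeta/A)\,\widehat{u^\flat}(\zeta)|\lesssim\sum_n\Big(\theta+\frac{|\kappa_1\zeta-n|}A\Big)|\hat\varphi(\kappa_1\zeta-n)|\lesssim\theta.
\]
So $\psi_A*u^\flat*v$ has $L^2$ norm $O(\theta)$. It has bounded support, and it is bounded because $\|u^\flat\|_2,\|v\|_2\lesssim1$. Its $L^{s'}$ norm is therefore $O(\theta^{2/s'})$. By H\"older's inequality it contributes $O(R^{-1/s'}\|W_0\|_s)$ to \eqref{lin}.

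\textit{Step 4: the large coefficients.} For each $y$, the selected $n$ satisfy $\sum|c_n(y)|\lesssim1/\theta=R^{1/2}$. Each of them contributes $c_n(y)\int W_0\phi$, where
\[
\phi(x)=\sum_\Delta\varrho_\Delta\int_{\Delta^\circ}e_\tau\Big(\frac{x-y-\tau}L\Big)\frac{d\tau}L,\qquad e_\tau=\psi_A*u_n*v.
\]
It remains to check that $c\,\chi_{I,i}\phi$ is a chirp, with intervals $y+\Delta$.

The function $e_\tau$ has bounded support, and $|e_\tau|+|e_\tau'-i(n/\kappa_1)e_\tau|\lesssim1$ because $u_n$ has this property. Since $L\le A/\lambda$, the term indexed by $\Delta$ is supported inside $y+\Delta$. There $|\phi|\lesssim1$ and
\[
|\phi'-i\omega_\Delta\phi|\lesssim N/A,\qquad\omega_\Delta=n/(L\kappa_1).
\]
The cutoff does no harm, as $N/A\ge1$. This gives \eqref{ch1}.

If $\omega_\Delta$ lies within $NA^{-1/2}$ of a given number, then $1/\kappa_1$ lies within $A^{1/2}/|n|\le A^{-1/4}$ of a given number. Hence $Q'_\Delta$ lies in a given interval of length $O(A^{-1/4})$. By \eqref{step} and the non-flatness of $Q$, such $\Delta$ have total length $O(A^{-7/4}+A^{-\alpha/4})$. This gives \eqref{ch2} when $R_0$ is large.
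\end{proof}

\subsection{Many scales}
Fix $N$. For real $W$ define its \emph{size} on $I$ by
\[
\sz_I(W):=\inf_{W_1\text{ real}}\big(\av{W_1}_{s,I}+R\,\|W-W_1\|_{I,N}\big).
\]
This is a seminorm, and $\|W\|_{I,N}\lesssim\sz_I(W)\le\av W_{s,I}$.

\begin{prop}\label{bessel}
Let $\mathcal I$ be a finite family of dyadic intervals such that $\av W_{d',I}\le1$ and $\sz_I:=\sz_I(W)\ge1/R$ for each $I\in\mathcal I$. Then
\[
\sum_{I\in\mathcal I}\sz_I^2\,|I|\lesssim\log R\ \Big|\bigcup_{I\in\mathcal I}I\Big|.
\]
\end{prop}

\begin{proof}
Split $\mathcal I$ into $O(\log R)$ subfamilies with the following property: if $I\ne\tilde I$, $|I|\le|\tilde I|$ and $I^*$ meets $\tilde I^*$, then $|I^*|\le\delta|\tilde I|$. Fix one subfamily. Let $B$ be the maximum of $|I_0|^{-1}\sum_{I\subset I_0}\sz_I^2|I|$ over its members $I_0$, and let $I_0$ attain it. It suffices to prove $B\lesssim1$. All sums below run over members $I\subset I_0$.

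\textit{Step 1: products of chirps.} Let $\phi_1,\dots,\phi_d$ be chirps for distinct intervals $I_1,\dots,I_d$, with $I_1$ the shortest. We claim that
\begin{equation}\label{decor}
\Big|\int\phi_1\cdots\phi_d\Big|\lesssim A^{-\alpha/5}\int\prod_{l=1}^d1_{3I_l^*}.
\end{equation}
We may assume that the $I_l^*$ have a common point. Then the integral on the right is at least $|I_1|$. For $l\ge2$, the interval $I_1^*$ meets at most two of the intervals of $\phi_l$; fix one of them, $J_l$.

For each interval $J_1$ of $\phi_1$, the function $\Psi=\prod_l\phi_l1_{J_l}$ is Lipschitz and supported in $\overline{J_1}\cap I_1^*$. It satisfies $|\Psi'-i\omega\Psi|\le dN/A$, where $\omega=\sum_l\omega_{J_l}$. Since $\int\Psi'=0$, we get $|\int\Psi|\lesssim A^{-1/2}|J_1\cap I_1^*|$ whenever $|\omega|>NA^{-1/2}$. By \eqref{ch2}, the other $J_1$ have total length at most $A^{-\alpha/5}|I_1|$. This proves \eqref{decor}.

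\textit{Step 2: duality.} By the Hahn--Banach theorem there is a real function $\phi_I$ on $I^*$ such that the functional $|I|^{-1}\int(\cdot)\,\phi_I$ is dominated by $\sz_I(\cdot)$ and takes the value $\sz_I$ at $W$. Thus $\av{\phi_I}_{s',I}\le1$. By the bipolar theorem, $\phi_I/R$ lies in the closed convex hull, in $L^{s'}$, of the real parts of chirps. Since $s'>d$, estimate \eqref{decor} holds for the functions $\phi_I/R$. For $\Phi=\sum\sz_I\phi_I$ we have
\[
B|I_0|=\int W\Phi\le|I_0|^{1/d'}\|\Phi\|_d.
\]

\textit{Step 3: the moment.} For real numbers $x_l$,
\begin{equation}\label{newton}
\Big(\sum x_l\Big)^d\le2\sum_{l_1,\dots,l_d\text{ distinct}}x_{l_1}\cdots x_{l_d}+C\Big(\sum x_l^2\Big)^{d/2}.
\end{equation}
Indeed, by Newton's identities the sum over distinct indices equals $(\sum x_l)^d$ plus terms of size $O(|\sum x_l|^{d-k}(\sum x_l^2)^{k/2})$ with $2\le k\le d$. Young's inequality then gives \eqref{newton}.

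Next, suppose that $1<u<v\le\infty$, and that $w_I\ge0$ is supported in $3I^*$ with $\|w_I\|_v\lesssim|I|^{1/v}$. For $h\ge0$, the Carleson embedding theorem gives
\[
\sum\sz_I^2\int w_Ih\lesssim\sum\sz_I^2|I|\inf_IM_{v'}h\le B\int_{I_0}M_{v'}h\lesssim B|I_0|^{1/u}\|h\|_{u'}.
\]
Hence $\|\sum\sz_I^2w_I\|_u\lesssim B|I_0|^{1/u}$. We use this with $(u,v,w_I)$ equal to $(d/2,s'/2,\phi_I^2)$ and to $(d,\infty,1_{3I^*})$. By \eqref{newton}, \eqref{decor} and $\sz_I\le R\,\sz_I^2$,
\begin{align*}
B^d|I_0|\le\|\Phi\|_d^d&\lesssim\Big\|\sum\sz_I^2\phi_I^2\Big\|_{d/2}^{d/2}+R^{2d}A^{-\alpha/5}\Big\|\sum\sz_I^21_{3I^*}\Big\|_d^d\\
&\lesssim\big(B^{d/2}+R^{-d}B^d\big)|I_0|.
\end{align*}
For $R_0$ large the last term is absorbed, and $B\lesssim1$.
\end{proof}

\section{\bf The proof of the main theorem}

Let $\mathcal P$ be a finite set of pieces and $\Omega=\bigcup_{P\in\mathcal P}I_P$. Call a real sequence $W$ \emph{normalized on} $\mathcal P$ if
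\[
\sum_k\mu_k(I_P)^2\le1\quad(P\in\mathcal P),\qquad\text{where }\ \mu_k(I):=\sup_{\tilde I\supset I\text{ dyadic}}\av{W_k}_{d',\tilde I}.
\]

\begin{lem}\label{dec}
Let $W$ be normalized on $\mathcal P$ and placed in slot $i$. For each $R\ge R_0$ there are functions $W_P^R$ such that
\[
\av{W_P^R}_s\lesssim1,\qquad[W_P-W_P^R]_{P,i}\lesssim R^{-1/s'},\qquad\sum_{P\in\mathcal P}|I_P|\av{W_P^R}_s^2\lesssim|\Omega|\log R.
\]
\end{lem}

\begin{proof}
If $\lambda_P<\lambda_R$, put $W_P^R=W_P$. Otherwise let $\sz_P=\sz_{I_P}(W_P)$, computed with $N=N_i$. If $\sz_P<1/R$, put $W_P^R=0$. If $\sz_P\ge1/R$, let $W_P^R$ attain the infimum defining $\sz_P$ up to a factor $2$. In both of these cases $\|W_P-W_P^R\|_{I_P,N_i}\lesssim1/R$. The first two claims follow, using Proposition \ref{inv}.

For $x\in\Omega$ let $I(x)$ be the smallest $I_P$ containing $x$, and put $\mathcal G_k(x)=\mu_k(I(x))$. Then $\sum_k\mathcal G_k^2\le1$, and $\mu_k(I_P)\le\mathcal G_k$ on $I_P$. So it suffices to show that the pieces with $N_i=2^k$ contribute $O(\log R\int_\Omega\mathcal G_k^2)$ to the last sum.

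For the pieces with $\lambda_P<\lambda_R$ this holds because, by \eqref{count}, each point lies in $O(\log R)$ of their intervals. Group the remaining pieces with $\sz_P\ge1/R$ by the dyadic number $u\le1$ for which $u/2<\mu_k(I_P)\le u$. By \eqref{count} and Proposition \ref{bessel} applied to $W_k/u$, each group contributes $O(u^2\log R\,|\{\mathcal G_k>u/2\}|)$. Now sum in $u$.
\end{proof}

\begin{prop}\label{tree}
Let $F,G,H$ be normalized on $\mathcal P$. Suppose that the sequence $W$ in the slot with $s_i=\sigma$ also satisfies $\av{W_P}_\sigma\le1$ for all $P\in\mathcal P$. Then
\[
\sum_{P\in\mathcal P}|I_P|\,|\Lambda_P(F_P,G_P,H_P)|\lesssim|\Omega|.
\]
\end{prop}

\begin{proof}
We write the proof in case (I). In case (II), exchange the roles of $G$ and $H$. Abbreviate $\Lambda_P=\Lambda_P(F_P,G_P,H_P)$, which is $O(1)$ by \eqref{triv}. For $n\ge0$ let $\mathcal P_n$ be the set of pieces with $C2^{-n-1}<|\Lambda_P|\le C2^{-n}$.

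By Lemma \ref{dec} and \eqref{trunc}, replacing $F_P,G_P$ by $F_P^R,G_P^R$ changes $\Lambda_P$ by $O(R^{-c})$. So we may choose $R$ with $\log R\lesssim n+1$ such that
\begin{equation}\label{repl}
|\Lambda_P|\le2\,|\Lambda_P(F_P^R,G_P^R,H_P)|\qquad(P\in\mathcal P_n).
\end{equation}

Apply Lemma \ref{dec} to $H$ with the smaller parameter $\tilde R=R_02^{n/3}$. The pieces with $\av{H_P^{\tilde R}}_s>1/\tilde R$ satisfy $\sum|I_P|\lesssim(n+1)2^{2n/3}|\Omega|$. Those among them that lie in $\mathcal P_n$ therefore contribute $O((n+1)2^{-n/3}|\Omega|)$.

For every other $P\in\mathcal P_n$ we have $[H_P]_{P,3}\lesssim\tilde R^{-1/s'}$. By \eqref{repl} and \eqref{trunc},
\[
|\Lambda_P|\lesssim2^{-cn}\av{F_P^R}_s\av{G_P^R}_s.
\]
By Cauchy--Schwarz and Lemma \ref{dec}, these pieces contribute $O((n+1)2^{-cn}|\Omega|)$. Both bounds are summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
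For a sequence $W$ in slot $i$, let $\mathcal S_iW=(\sum_k(M_{d'}W_k)^2)^{1/2}$. If $s_i=\sigma$, add the term $M_\sigma((\sum_k|W_k|^2)^{1/2})$. Since $d'<2$, the Fefferman--Stein inequality gives
\[
\|\mathcal S_iW\|_u\lesssim\|W\|_{u,2},\qquad\max(d',s_i)<u<\infty.
\]
In either case, (I) or (II), we can fix $u>\max(d',s_3)$ such that $1/r_0:=1/r+1/u>1$.

Let $0<|E|<\infty$, and normalize $\|F\|_{p,2}=|E|^{1/p}$ and $\|G\|_{q,2}=|E|^{1/q}$. For $C$ large, the set
\[
E'=E\cap\{\mathcal S_1F\le C\}\cap\{\mathcal S_2G\le C\}
\]
has measure at least $|E|/2$. It suffices to prove $\int_{E'}\mathcal V(F,G)\lesssim|E|$. By duality, we must bound \eqref{disc} by $C|E|$ when $H$ is real and $\sum_k|H_k|^2\le1_{E'}$. Only pieces for which $I_P^*$ meets $E'$ contribute, and we may keep finitely many.

Group the pieces by the integers $n_1,n_2,n_3$ for which the infima of $\mathcal S_1F$, $\mathcal S_2G$, $\mathcal S_3H$ over $I_P^*$ lie in $(2^{n_i},2^{n_i+1}]$. Then $n_1,n_2\le C$. On each group, the three sequences divided by $C2^{n_i}$ satisfy the hypotheses of Proposition \ref{tree}. The union of the intervals of the group lies in each of the three corresponding level sets. So \eqref{disc} is at most a constant times
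\[
|E|\sum_{n_1,n_2\le C}\ \sum_{n_3}2^{n_1+n_2+n_3}\min\big(2^{-pn_1},2^{-qn_2},2^{-un_3}\big).
\]
For $n_3\ge0$, bound the minimum by $2^{-un_3}$. For $n_3<0$, bound it by the weighted geometric mean $2^{-r_0(n_1+n_2+n_3)}$. Since $u>1>r_0$, the sum converges.
\end{proof}

This proves part (a) of the Main Theorem.

\begin{proof}[Proof of part \textup{(b)}]
An additive constant in $\g$ is absorbed by translating $g$. By \eqref{G}, near the origin either $|\g(t)|\lesssim|t|^c$ or $|\g(t)|\gtrsim|t|^{-c}$. So the principal value converges pointwise for Schwartz functions, and Fatou's lemma applies to (a). Also $M_\Gamma(f,g)\lesssim\sup_jT_j^+(|f|,|g|)$. Finally, when $r\ge1$, a compact range of $t$ avoiding the origin is controlled by Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of the Corollary]
The functions $q_\tau$ are monotone and bounded, and $|q_\tau(t)-q_\tau(t')|\gtrsim|t-t'|$. This gives \eqref{Rg} and \eqref{NF} with $\alpha=1$. At each end $|\g'|$ tends to $0$ or $\infty$. Hence $\g$ is admissible near the origin and near infinity.

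It remains to treat a compact range of $t$ when $r<1$ and \eqref{cvx} holds throughout. We argue as in \cite{LX,CZ}. On each side of the origin, the set where $2^{-n}\le|1+\g'|<2^{1-n}$ consists of at most two intervals of length $O(2^{-n})$. Let $T$ be the positive operator associated with one of them. For $|J|=2^{-n}$, a change of variables gives
\[
\int_JT(|f|,|g|)\lesssim2^n\|f\|_{L^1(J_1)}\|g\|_{L^1(J_2)},
\]
where $J_1,J_2$ are fixed translates of $CJ$. Applying Cauchy--Schwarz on each $J$, and then in the sum over $J$, we get $\|T(f,g)\|_{1/2}\lesssim\|f\|_1\|g\|_1$. For $r\ge1$ the norm of $T$ is $O(2^{-n})$. Interpolate, and sum over $n\ge-C$.
\end{proof}

\section{\bf Remarks}

\noindent\textbf{1) The linear and bilinear theories differ.} The curve in Theorem \ref{counter}(b) is even and convex, and $\g'(2t)\ge2\g'(t)$. By \cite{NVWW}, the multiplier $\mathrm{p.v.}\int e^{i(\xi t+\eta\g(t))}\,dt/t$ is bounded. So in the open problem of \cite[Section 7]{L1}, the necessary condition that defines the class $C_H$ is not sufficient, even for smooth convex curves.

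\smallskip
\noindent\textbf{2) What remains open.} We do not characterize the curves for which $H_\Gamma$ is bounded. Condition \eqref{NF} is not necessary, by \cite{LT}, and we do not know whether \eqref{Rg} can be omitted. Individual curves of exponential growth, also asked about in \cite{L1}, are not covered. Theorem \ref{counter}(b) shows that they cannot be included through a lower bound on the curvature alone.

\section{\bf Appendix: the proof of Theorem \ref{counter}}

Suppose that $H_\Gamma$ is bounded. Suppose also that, for some $\delta_n>0$ and $\ep_n\to0$, the functions $Q_n(t)=\g(\delta_nt)/(\delta_n\ep_n)$ vanish at $0$, are uniformly Lipschitz on bounded sets, and converge pointwise to $Q$. Put
\[
\mathcal C_\eta f(x)=\mathrm{p.v.}\int f(x-t)\,e^{i\eta Q(t)}\,\frac{dt}t.
\]
We claim that for every $f\in C_0^\infty$ and every interval $J$,
\begin{equation}\label{transf}
\big\|\sup_\eta|\mathcal C_\eta f|\big\|_{L^r(J)}\le\|H_\Gamma\|\,\|f\|_p\,|J|^{1/q}.
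\end{equation}
By dilation, the operator along $\ep_nQ_n$ has norm $\|H_\Gamma\|$. Apply it to $f$ and $g_n(x)=\sum_lu_l(x)e^{i\eta_lx/\ep_n}$, where the finitely many $u_l\in C_0^\infty(J)$ have disjoint supports and $0\le u_l\le1$. The modulus of the output converges pointwise to $\sum_lu_l|\mathcal C_{\eta_l}f|$. Fatou's lemma and the continuity of $\mathcal C_\eta f(x)$ in $(x,\eta)$ give \eqref{transf}.

\subsection{The polygon}
Since $\g(2t)=4\g(t)$, \eqref{transf} holds with $Q=\g$. The symbol
\[
\mathfrak m(\xi,\eta)=\mathrm{p.v.}\int e^{i(\eta\g(t)-\xi t)}\,\frac{dt}t
\]
of $\mathcal C_\eta$ satisfies $\mathfrak m(2\xi,4\eta)=\mathfrak m(\xi,\eta)$. Moreover
\[
\mathfrak m(3\theta,\theta)=e^{-2i\theta}\log2-i\pi+o(1)\qquad(\theta\to+\infty).
\]
The first term comes from $[1,2]$, where $\g(t)=3t-2$. The second comes from $|t|\le\theta^{-2/3}$, where $\theta\g$ is negligible. The rest is $o(1)$ by van der Corput's lemma, because there $\g'$ is monotone and $|\g'-3|\ge3/2$.

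Choose $\zeta>0$ such that the sequence $2^n\zeta$ is dense modulo $2\pi$. Put $\xi_l=3\cdot2^l\zeta$ and $\eta_n=2^{1-n}\zeta$. By homogeneity,
\[
\mathfrak m(\xi_l,\eta_n)=e^{-i4^l2^n\zeta}\log2-i\pi+o(1)\qquad(n\to\infty).
\]
Let $f_0(x)=\sum_{l=1}^Ne^{i\xi_lx}$. Since $\{4^l\}$ is a Sidon set \cite{Z},
\begin{align*}
\sup_n\Big|\sum_{l=1}^N\mathfrak m(\xi_l,\eta_n)e^{i\xi_lx}\Big|&\ge\log2\,\sup_\vartheta\Big|\sum_{l=1}^Ne^{i\xi_lx}e^{-i4^l\vartheta}\Big|-\pi|f_0(x)|\\
&\ge cN-\pi|f_0(x)|.
\end{align*}
By periodicity in $x$, finitely many $n$ suffice here, after decreasing $c$.

Apply \eqref{transf} with $J=[0,X]$ and $f=\chi(\cdot/X)f_0$, where $\chi\in C_0^\infty$, $0\le\chi\le1$, and $\chi=1$ on $[-1,2]$. As $X\to\infty$, van der Corput's lemma shows that $\mathcal C_{\eta_n}f$ differs from the sum on the left by $o(1)$, uniformly on $J$. The $L^p$ and $L^r$ means of the lacunary sum $f_0$ are $O(\sqrt N)$. Hence $N\lesssim\sqrt N$, which is false for large $N$.

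\subsection{The curve with $t\g''\ge\g'$}
For an integer $T\ge4$, let $w_T(t)=t$ on $[1,T]$ and $w_T=1$ elsewhere. Choose a smooth $w\ge1$ on $(0,\infty)$ such that, for every $T$, we have $w(\delta_n\,\cdot)\to w_T$ in $L^1_{\rm loc}(0,\infty)$ along some sequence $\delta_n\to0$. It suffices to insert smoothed dilates of each $w_T$ infinitely often, at rapidly decreasing scales. Let $\g$ be even, with $\g(0)=0$ and
\[
\g'(t)=\exp\int_1^tw(u)\,\frac{du}u\qquad(t>0).
\]
Then $t\g''=w\g'\ge\g'$. Take $\ep_n=\g'(\delta_n)/e$, which tends to $0$. Then \eqref{transf} holds for the even function $Q$ whose derivative is $et$ on $[0,1]$, $e^t$ on $[1,T]$, and $e^Tt/T$ on $[T,\infty)$.

Take $f(x)=\chi(x/T)e^{-i\mu e^{-x}}$ and $J=[T/2,T]$. For $x\in J$ and $\eta=\mu e^{-x}$,
\[
\mathcal C_\eta f(x)=\mathrm{p.v.}\int\chi\Big(\frac{x-t}T\Big)e^{i\eta(Q(t)-e^t)}\,\frac{dt}t.
\]
The function $Q(t)-e^t$ is constant on $[1,T]$ and has negative derivative elsewhere. So the interval $[1,T]$ contributes at least $\log(T/2)$ in modulus. As $\mu\to\infty$, the rest tends in modulus to $\pi$, by Dirichlet's integral and the Riemann--Lebesgue lemma. Now \eqref{transf} and Fatou's lemma give $\log(T/2)-\pi\lesssim\|H_\Gamma\|$ for every $T$, a contradiction. \qed

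\end{document}
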